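\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Dd{{\mathcal D}}
\def\Nn{{\mathcal N}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\dd{\partial}
\def\Id{{\rm Id}}
\def\zd{{\det}_{\zeta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Decomposition of the $\z$-determinant without Scattering Theory]
{Adiabatic Decomposition of the $\z$-determinant without Scattering Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of the Results}

Consider a compatible Dirac operator $\Dd$ on a Clifford bundle over a
closed $n$-dimensional manifold $M$. For $\Dd$, and for the other
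self-adjoint operators $A$ below, we list the eigenvalues with
multiplicity so that $|\la_1|\le|\la_2|\le\cdots$, and we set
\[
\z_{A^2}(s)=\sum_{\la_k\ne0}|\la_k|^{-2s},\qquad
\zd A^2=e^{-\z'_{A^2}(0)},
\]
the derivative being that of the meromorphic continuation.

Suppose that a hypersurface $Y$ cuts $M$ into two parts and that all
structures are products on a bicollar $[-1,1]_u\times Y$, where
\begin{equation}\label{e:product}
\Dd=G(\dd_u+B),\qquad G^*=-G,\quad G^2=-\Id,\quad B^*=B,\quad GB=-BG .
\end{equation}
Removing the open bicollar leaves two compact pieces $X_1,X_2$, which we
call the \emph{caps}. The operator $\Dd$ extends to an operator $\Dd_R$ on
\[
M_R=X_1\cup([-R,R]\times Y)\cup X_2 .
\]
Its restrictions to the halves $M_{1,R}\supset X_1$ and
$M_{2,R}\supset X_2$, which meet at $u=0$, are $\Dd_{1,R}$ and $\Dd_{2,R}$.

Call an involution of $\ker B$ \emph{admissible} if it is unitary and
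anticommutes with $G$. Fix two such involutions $\s_1,\s_2$. With
$\Pi_>,\Pi_<$ the positive and negative spectral projections of $B$, put
\[
\pi_i=\tfrac12(1-\s_i),\qquad P_1=\Pi_<+\pi_1,\qquad P_2=\Pi_>+\pi_2 .
\]
On the $H^1$ sections satisfying $P_i(\psi|_{u=0})=0$, the operator
$\Dd_{i,R}$ is self-adjoint with discrete spectrum, and the $\z$-function
of its square is regular at $0$ (see \cite{APS}, \cite{BW}, \cite{Wo}). We
denote this realization by $(\Dd_{i,R})_{P_i}$. The problem is to find the
behaviour of
\begin{equation}\label{e:ratio}
\frac{\zd\Dd_R^2}{\zd(\Dd_{1,R})^2_{P_1}\cdot\zd(\Dd_{2,R})^2_{P_2}}
\qquad\text{as }R\to\infty .
\end{equation}

The answer involves the operator $\Dd_{i,\infty}$ on the manifold
$M_{i,\infty}$ obtained by attaching a half-infinite cylinder to $X_i$. An
\emph{extended solution} is a solution of $\Dd_{i,\infty}\psi=0$ which, on
the cylinder, differs by an $L^2$ section from some $\phi\in\ker B$, its
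\emph{limiting value}. Let $L_i\subset\ker B$ be the space of limiting
values. We use the following standard facts (see \cite{APS} and Section 4
of \cite{Mu}). The space $\ker_{L^2}\Dd_{i,\infty}$ is finite dimensional,
and $L_i$ is Lagrangian, that is, $GL_i=L_i^\perp$ in $\ker B$. Hence the
map $C_i$ equal to $1$ on $L_i$ and to $-1$ on $L_i^\perp$ is an admissible
involution. It coincides with the scattering matrix $C_i(0)$ at energy
zero, an identification needed only to match the notation of \cite{PW2}.
Let $(\ker B)_\pm=\ker B\cap\ker(G\mp i)$ and define
\begin{gather*}
C_{12}=C_1C_2|_{(\ker B)_-},\\
S_{\s_1}=-\pi_1C_1(1-iG)|_{\ker(\s_1+1)},\qquad
S_{\s_2}=-\pi_2C_2(1+iG)|_{\ker(\s_2+1)} .
\end{gather*}
We also need the integers
\begin{gather*}
h_Y=\dim\ker B,\qquad h_{12}=\dim (L_1\cap L_2),\\
h_M=\dim\ker_{L^2}\Dd_{1,\infty}+\dim\ker_{L^2}\Dd_{2,\infty}+h_{12},\\
h_i=\dim\ker_{L^2}\Dd_{i,\infty}+\dim\big(L_i\cap\ker(\s_i-1)\big),\qquad
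h=h_M-h_1-h_2 .
\end{gather*}
The first $h_M$ eigenvalues of $\Dd_R$ decay exponentially in $R$, and the
others have modulus at least $c/R$. This is due to Cappell, Lee and Miller
\cite{CLM}, and it will be reproved in Proposition \ref{p:conv}. The first
$h_M$ eigenvalues are called the \emph{e-values}.

Park and Wojciechowski determined the limit of \eqref{e:ratio}, first when
there are no extended solutions \cite{PW1}, and then in \cite{PW2} under
the sole assumption that the e-values vanish. Their proof uses heat kernel
parametrices for times up to $R^{2-\e}$. For later times it locates a
growing number of eigenvalues, with error bounds, by means of the
scattering theory of \cite{Mu}. Puchol, Zhang and Zhu \cite{PZZ} also use
scattering theory in their treatment of Hodge Laplacians. A second approach
goes through determinants of pseudodifferential operators on $Y$. Lee
\cite{Lee} recovered the result of \cite{PW1} from the
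Burghelea--Friedlander--Kappeler formula, and J.~M\"uller and W.~M\"uller
\cite{MM} applied that formula to Laplace type operators with Dirichlet
conditions. Loya and Park \cite{LP} obtained gluing formulas at fixed $R$
in terms of Calder\'on projectors.

The proof given here uses none of this machinery. Its tools are finite
propagation speed, the min-max principle and dominated convergence, and it
needs no assumption on the e-values. Let $E(R)$ be the product of the
squares of the nonzero e-values, with $E(R)=1$ if there are none. Write
${\det}^*$ for the product of the nonzero eigenvalues of a matrix.

\begin{thm}\label{t:main}
We have
\begin{multline}\label{e:main}
\lim_{R\to\infty}\frac{R^{-2h}}{E(R)}\cdot
\frac{\zd\Dd_R^2}{\zd(\Dd_{1,R})^2_{P_1}\cdot\zd(\Dd_{2,R})^2_{P_2}}\\
=2^{-\z_{B^2}(0)-h_Y+2h_{12}}\,
{\det}^*\Big(\frac{2\,\Id-C_{12}-C_{12}^{-1}}4\Big)
\prod_{i=1}^2{\det}^*\Big(\frac{2\,\Id-S_{\s_i}-S_{\s_i}^{-1}}4\Big)^{-1}.
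\end{multline}
In particular, if all the e-values are zero, this holds with $E(R)=1$.
\end{thm}

\begin{rem}\label{r:exponent}
The last assertion is Theorem 1.1 of \cite{PW2} with one necessary
correction: the exponent printed there contains $2h_M$ in place of
$2h_{12}$. The two agree exactly when both spaces
$\ker_{L^2}\Dd_{i,\infty}$ vanish, and otherwise the printed constant is
wrong. The slip occurs in the last step of Section 4 of \cite{PW2}, where
$\zd\frac14D(C_{12})^2$ is evaluated. The power of $2$ in that determinant
depends on the multiplicity of the eigenvalue $1$ of $C_{12}$, which is
$h_{12}$ and not $h_M$.

As an independent check, add to $X_1$ a closed component on which the Dirac
operator has a kernel. This increases $h_M$, but it changes neither
\eqref{e:ratio} nor any other term of the formula. The difference also
arises for connected $M$. For $d+d^*$ on a $2$-torus cut along the boundary
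of a disc, the e-values vanish by Section 3 of \cite{PW2}, so $h_M=4$,
whereas $h_{12}\le h_Y/2=2$.
\end{rem}

The idea of the proof is to remove the caps and to replace each $X_i$ by
the boundary condition defined by $C_i$. Set
\[
A_0=\Dd_R,\qquad A_i=(\Dd_{i,R})_{P_i},\qquad
\e_0=1,\quad \e_1=\e_2=-1,
\]
and let $A_0^c,A_1^c,A_2^c$ be the resulting operators on finite cylinders.
We show that this replacement does not affect the limit. After rescaling
time by $R^2$, the difference of the two relative heat traces has a
majorant independent of $R$. It is therefore enough to know that each
individual eigenvalue converges after rescaling, with no rate.

Section \ref{s:small} gives the majorant for small times. Section
\ref{s:eigen} proves the convergence of the eigenvalues, and Section
\ref{s:large} deduces that the caps may be removed. In Section \ref{s:cyl}
we compute the determinants on the cylinder.

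Several ingredients have a history. Cutting off the heat operator in the
wave variable comes from Cheeger, Gromov and Taylor \cite{CGT}, and was
used for gluing problems in \cite{Bu} and \cite{PW2}. One-dimensional
models for the small eigenvalues appear in \cite{Mu}, \cite{HMM} and
\cite{PW2}. Min-max arguments with trial sections are familiar for thin
handles \cite{An} and for long necks \cite{La}. The constant
$2^{-\z_{B^2}(0)}$ was found in \cite{PW1}. What we add is the way these
are combined, through the uniform bound of Lemma \ref{l:count}.

\section{Small Time Contribution}\label{s:small}

We treat the six operators $A_j,A_j^c$ together. Each has the form
\eqref{e:product} on a neck $Z=[0,\ell]_v\times Y$, where $v$ is a
translate of $u$, and each comes with two admissible involutions
$\alpha,\beta$:
\[
\begin{array}{c|c|c|c|c}
 & \text{range of }u & \ell & (\alpha,\beta) & \text{caps of }A_j\\ \hline
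A_0,\ A_0^c & [-R,R] & 2R & (C_1,C_2) & X_1,\ X_2\\
A_1,\ A_1^c & [-R,0] & R & (C_1,\s_1) & X_1\\
A_2,\ A_2^c & [0,R] & R & (\s_2,C_2) & X_2
\end{array}
\]
The operators $A_j^c$ have no caps. At an end without a cap, the boundary
condition is
\begin{equation}\label{e:bc}
\Big(\Pi_>+\frac{1-\alpha}2\Big)\psi|_{v=0}=0,\qquad\text{respectively}\qquad
\Big(\Pi_<+\frac{1-\beta}2\Big)\psi|_{v=\ell}=0 .
\end{equation}
Let $A$ be any of the six. We assume $R\ge3$, and $C,c$ denote positive
constants independent of $R$. Let $K$ be the union of the caps of $A$ and
the adjoining collars of length $1$ in $Z$. This is a fixed compact
manifold, possibly empty. Norms without a subscript are $L^2$ norms over
the whole manifold.

\begin{lem}\label{l:garding}
For $\psi\in\dom A$,
\[
Q(\psi):=\|\psi\|^2_{H^1(K)}
+\int_0^\ell\big(\|\dd_v\psi\|_Y^2+\|B\psi\|_Y^2\big)\,dv
\ \le\ C\big(\|A\psi\|^2+\|\psi\|_K^2\big).
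\]
\end{lem}

\begin{proof}
Take a cutoff $\chi(v)$, independent of $\ell$ on the collars, which
vanishes near the caps and is such that $1-\chi$ is supported in the
interior of $K$. Since $[A,\chi]=G\chi'$ is supported in $K$, it suffices
to treat $(1-\chi)\psi$ and $\chi\psi$ separately. For the former, the
claim is the interior elliptic estimate on $K$. For $\phi=\chi\psi$,
\[
\|A\phi\|^2=\int_0^\ell\big(\|\dd_v\phi\|_Y^2+\|B\phi\|_Y^2\big)\,dv
+\langle B\phi,\phi\rangle_Y\Big|_{v=0}^{v=\ell}.
\]
The contribution of a capped end is zero, and that of an uncapped end is
nonnegative by \eqref{e:bc}. So $\|A\phi\|^2$ bounds the integral. As $B$
is elliptic, the integral together with $\|\phi\|_K^2$ bounds
$\|\phi\|^2_{H^1(K)}$ up to a constant.
\end{proof}

\begin{lem}\label{l:count}
The eigenvalues of $A$ satisfy $1+R|\la_k|\ge c\,k^{1/n}$ for all $k\ge1$.
\end{lem}

\begin{proof}
Regard $Q$ as a quadratic form in $L^2(K)\oplus L^2(Z)$ with domain
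$H^1(K)\oplus H^1(Z)$. It is a direct sum. By Weyl's law, the first summand
has at most $C(1+y)^n$ eigenvalues $\le y^2$. The eigenvalues of the second
are $(\pi j/\ell)^2+\mu^2$, with $j\ge0$ an integer and $\mu$ an eigenvalue
of $B$. At most $C(1+\ell y)(1+y)^{n-1}$ of them are $\le y^2$. Thus $Q$
has at most $C(1+\ell y)^n$ eigenvalues $\le y^2$.

By Rellich's lemma, there is a fixed subspace of $H^1(K)$, of finite
codimension $p$, on which the term $C\|\psi\|_K^2$ of Lemma
\ref{l:garding} is at most $\frac12\|\psi\|^2_{H^1(K)}$. There this term
can be absorbed into $Q(\psi)$. Hence the span of the first $k$
eigensections of $A$ contains a subspace of dimension at least $k-p$ on
which
\[
Q(\psi)\le C\|A\psi\|^2\le C\la_k^2\big(\|\psi\|_K^2+\|\psi\|_Z^2\big).
\]
The min-max principle for $Q$ gives $k-p\le C(1+\ell|\la_k|)^n$, and the
lemma follows.
\end{proof}

For a Schwartz function $g$ on $\mathbb R$ we put
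\[
T_R(g)=\sum_{j=0}^2\e_j\big(\Tr g(RA_j)-\Tr g(RA_j^c)\big).
\]
By Lemma \ref{l:count} these traces exist, and
\begin{equation}\label{e:Tbound}
|T_R(g)|\le C\sup_x\,(1+|x|)^{n+1}|g(x)| .
\end{equation}

\begin{lem}\label{l:local}
If $g(x)=\int\gamma(r)e^{irx}dr$ with
$\gamma\in C_c^\infty(-\frac12,\frac12)$, then $T_R(g)=0$.
\end{lem}

\begin{proof}
We first recall why waves travel with speed at most $1$ in the variable
$u$, although the boundary conditions are nonlocal. Extend $u$ by $-R$ on
$X_1$ and by $R$ on $X_2$. Let $\psi\in\dom A$ and $\psi_t=e^{itA}\psi$,
and let $\delta(u)$ be the distance from $u$ to the set $u(\supp\psi)$. For
$\kappa>0$, the Lipschitz function $\omega=e^{2\kappa\delta}$ depends only
on $u$, so multiplication by it preserves $\dom A$. Therefore
\[
\Big|\frac d{dt}\langle\omega\psi_t,\psi_t\rangle\Big|
=|\langle\omega'G\psi_t,\psi_t\rangle|
\le2\kappa\langle\omega\psi_t,\psi_t\rangle ,
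\]
and $\|e^{\kappa\delta}\psi_t\|\le e^{\kappa|t|}\|\psi\|$. Letting
$\kappa\to\infty$ shows that $\psi_t=0$ where $\delta>|t|$.

Put $A_\sqcup=A_1\oplus A_2$ and $A^c_\sqcup=A_1^c\oplus A_2^c$. These act
in the same Hilbert spaces as $A_0$ and $A_0^c$ respectively. Let
$|t|<R/2$. A wave starting in $\{|u|>R/2\}$ does not reach $u=0$, so by
uniqueness for the equation $\dd_t\psi_t=iA\psi_t$,
\[
e^{itA_0}\psi=e^{itA_\sqcup}\psi,\qquad
e^{itA_0^c}\psi=e^{itA^c_\sqcup}\psi
\qquad\text{if }\supp\psi\subset\{|u|\ge R/2\}.
\]
A wave starting in $\{|u|<R/2\}$ does not reach $|u|=R$, so
\[
e^{itA_0}\psi=e^{itA_0^c}\psi,\qquad
e^{itA_\sqcup}\psi=e^{itA^c_\sqcup}\psi
\qquad\text{if }\supp\psi\subset\{|u|\le R/2\}.
\]
These identities hold first for smooth $\psi$ supported away from
$|u|=0,R/2,R$, and then for $L^2$ sections by density. Now take $t=rR$ and
integrate against $\gamma(r)$. The trace class operators
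$g(RA_0)-g(RA_\sqcup)$ and $g(RA_0^c)-g(RA_\sqcup^c)$ both vanish on
sections supported in $\{|u|\ge R/2\}$, and they agree on sections
supported in $\{|u|\le R/2\}$. Hence their traces are equal.
\end{proof}

\begin{prop}\label{p:small}
Let $g_t(x)=e^{-tx^2}$. Then $|T_R(g_t)|\le Ct$ for $0<t\le1$.
\end{prop}

\begin{proof}
We have $g_t(x)=\int\gamma_t(r)e^{irx}dr$ with
$\gamma_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}$. Fix
$\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. By Lemma
\ref{l:local}, replacing $\gamma_t$ by $(1-\chi)\gamma_t$ does not change
$T_R(g_t)$. The function $(1-\chi)\gamma_t$ and each of its derivatives
have $L^1$ norm $O(t)$ for $t\le1$. Its Fourier transform is therefore
bounded by $Ct(1+|x|)^{-n-1}$, and \eqref{e:Tbound} applies.
\end{proof}

\section{Small Eigenvalues and the Interval Model}\label{s:eigen}

To the involutions $\alpha,\beta$ of $A$ we associate the operator
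\[
D=G\frac d{dx}\quad\text{in }L^2([0,1],\ker B),\qquad
\alpha f(0)=f(0),\quad\beta f(1)=f(1).
\]
The boundary conditions are Lagrangian, so $D$ is self-adjoint with compact
resolvent. Its kernel consists of the constants in
$\ker(\alpha-1)\cap\ker(\beta-1)$. Let $\Nn$ be the direct sum of the
spaces $\ker_{L^2}\Dd_{i,\infty}$ over the caps $X_i$ of $A$, and put
\[
d=\dim\Nn,\qquad m=m(A)=d+\dim\ker D .
\]
Then $m(A_0)=h_M$, $m(A_i)=h_i$, and
\begin{equation}\label{e:h}
\sum_j\e_j\,m(A_j)=\sum_j\e_j\,m(A_j^c)=h .
\end{equation}

Choose an orthonormal eigenbasis $w_1,w_2,\dots$ for $0\oplus D$ in
$\Nn\oplus L^2([0,1],\ker B)$, with eigenvalues
$|\nu_1|\le|\nu_2|\le\cdots$. We arrange that each of $w_1,\dots,w_d$ lies
in one of the spaces $\ker_{L^2}\Dd_{i,\infty}$, so the remaining $w_k$ are
eigenfunctions of $D$. Note that $\nu_k=0$ exactly for $k\le m$. If
$\ker B=0$, we put $|\nu_k|=\infty$ for $k>d$.

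\begin{prop}\label{p:conv}
For each $k$, the $k$-th eigenvalue of $A$ satisfies
$\ell|\la_k|\to|\nu_k|$ as $\ell\to\infty$. For $k\le m$ we have
$\la_k=O(e^{-c\ell})$, and $\la_k=0$ if $A\ne A_0$.
\end{prop}

\begin{proof}
\emph{Step I: trial sections and the upper bound.}
On the cylinder of $M_{1,\infty}$, separation of variables shows that an
extended solution has the form
\begin{equation}\label{e:ext}
\phi+\sum_{\mu>0}e^{-\mu v}\phi_\mu,\qquad B\phi=0,\quad B\phi_\mu=\mu\phi_\mu .
\end{equation}
So it approaches its limiting value exponentially fast. The same holds on
$M_{2,\infty}$, with $\mu<0$ and $v-\ell$ in place of $v$. Let $\chi_1$ be
a cutoff equal to $1$ on $X_1$ and for $v\le\ell/3$, equal to $0$ for
$v\ge\ell/2$, and with $|\chi_1'|\le C$. Let $\chi_2$ be its mirror image.
Define an isometric embedding $J$ of $L^2([0,1],\ker B)$ by
\[
Jf=\ell^{-1/2}f(v/\ell)\ \text{ on }Z,\qquad Jf=0\ \text{ on the caps}.
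\]

If $w_k\in\ker_{L^2}\Dd_{i,\infty}$, put $\tau_k=\chi_iw_k$. This section
is orthogonal to the range of $J$, and $\|A\tau_k\|=O(e^{-c\ell})$.

Now let $w_k$ be an eigenfunction of $D$. If $X_1$ is a cap of $A$, then
$w_k(0)\in L_1$. Choose an extended solution with this limiting value, and
let $e_1$ be the $L^2$ section obtained from it by subtracting $w_k(0)$ on
the cylinder $v\ge0$. If $X_1$ is not a cap of $A$, let $e_1=0$. Define
$e_2$ in the same way from $w_k(1)$, and put
\[
\tau_k=Jw_k+\ell^{-1/2}(\chi_1e_1+\chi_2e_2).
\]
At a capped end the jumps of the summands cancel, and at an uncapped end
\eqref{e:bc} holds. Hence $\tau_k\in\dom A$, and
\begin{equation}\label{e:tauJ}
\|\tau_k-Jw_k\|=O(\ell^{-1/2}),\qquad
\|\ell A\tau_k-\nu_kJw_k\|=O(e^{-c\ell}).
\end{equation}
Altogether, for all fixed $j,k$,
\begin{equation}\label{e:tau}
\langle\tau_j,\tau_k\rangle\to\delta_{jk},\qquad
\|\ell A\tau_k-\nu_k\tau_k\|\to0 ,
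\end{equation}
and $\|A\tau_k\|=O(e^{-c\ell})$ for $k\le m$. The min-max principle for
$A^2$, applied to the span of $\tau_1,\dots,\tau_k$, gives
$\limsup\ell|\la_k|\le|\nu_k|$. It also gives $\la_k=O(e^{-c\ell})$ for
$k\le m$.

If $A\ne A_0$, there are $m$ independent exact solutions. For $A_j^c$ they
are the constants in $\ker D$. For $A_i$ they are the restrictions of the
extended solutions with limiting value in $\ker(\s_i-1)$. By \eqref{e:ext}
these satisfy the boundary condition, and restriction is injective.

\smallskip
\emph{Step II: the lower bound.}
Let $k>m$. If $\ker B=0$, it is enough to take $k=d+1$. Suppose that
$\ell|\la_k|\to\nu<\infty$ along a sequence $\ell\to\infty$. We must show
that $\nu\ge|\nu_k|$, and we pass freely to subsequences. In the span of
the first $k$ eigensections of $A$, choose a unit vector $\psi=\psi_\ell$
orthogonal to $\tau_1,\dots,\tau_{k-1}$. Then
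$\|A\psi\|\le|\la_k|\to0$.

For each cap $X_i$, Lemma \ref{l:garding} bounds $\psi$ in $H^1$ on every
compact part of $M_{i,\infty}$. So $\psi$ converges in
$L^2_{\rm loc}(M_{i,\infty})$ to a solution $w$ with $\|w\|\le1$. For each
basis vector $w_j$ of $\ker_{L^2}\Dd_{i,\infty}$ we have
$\langle w,w_j\rangle=\lim\langle\psi,\chi_iw_j\rangle=0$. Thus $w=0$ and
$\|\psi\|_K\to0$. Lemma \ref{l:garding} now gives $Q(\psi)\to0$.

Put $f=J^*\psi$, so that $Jf$ is the $\ker B$-component of $\psi$ on $Z$.
Since $|B|\ge c$ on $(\ker B)^\perp$,
\[
\|\psi-Jf\|^2\le CQ(\psi)\to0 .
\]
The $\ker B$-component of $A\psi$ on $Z$ is $\ell^{-1}J(Gf')$, so
$\|f'\|\le\ell|\la_k|$ is bounded. Hence $f$ converges in
$L^2([0,1],\ker B)$ to a unit vector $\sum_{j>d}a_jw_j$. If $\ker B=0$,
this is a contradiction, and so $\ell|\la_k|\to\infty$. Otherwise
\eqref{e:tauJ} gives, for $j>d$,
\[
\langle\psi,\tau_j\rangle\to a_j,\qquad
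\langle\ell A\psi,\tau_j\rangle=\langle\psi,\ell A\tau_j\rangle\to\nu_ja_j .
\]
The first limit shows that $a_j=0$ for $j<k$. By \eqref{e:tau}, any finite
set of the $\tau_j$ is orthonormal in the limit. Bessel's inequality for
$\ell A\psi$ therefore yields
\[
\nu^2\ \ge\ \sum_{j\ge k}\nu_j^2|a_j|^2\ \ge\ \nu_k^2 .\qedhere
\]
\end{proof}

\section{Large Time Contribution}\label{s:large}

From now on $R$ is large. By Proposition \ref{p:conv}, $R|\la_k|\ge c$ for
all $k>m$. Together with Lemma \ref{l:count}, this gives
\begin{equation}\label{e:lower}
R|\la_k|\ge c\,k^{1/n}\qquad\text{for all }k>m .
\end{equation}
We discard the first $m$ eigenvalues of each operator and put
\[
\z_A^\flat(s)=\sum_{k>m}|\la_k|^{-2s},\qquad
\xi_R=\sum_j\e_j\z^\flat_{A_j},\qquad
\xi_R^c=\sum_j\e_j\z^\flat_{A_j^c}.
\]
For $A\ne A_0$ we have discarded exactly the kernel, and for $A_0$ exactly
the e-values. Thus $e^{-\xi_R'(0)}$ is the quotient \eqref{e:ratio} divided
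by $E(R)$.

\begin{prop}\label{p:large}
The difference $\xi_R-\xi_R^c$ extends holomorphically to $\Re s>-1$, and
its derivative at $s=0$ tends to $0$ as $R\to\infty$.
\end{prop}

\begin{proof}
Let
\[
\theta_A(t)=\sum_{k>m}e^{-tR^2\la_k^2},\qquad
\Theta_R=\sum_j\e_j\big(\theta_{A_j}-\theta_{A_j^c}\big).
\]
For $\Re s>n/2$,
\begin{equation}\label{e:mellin}
\xi_R(s)-\xi_R^c(s)=\frac{R^{2s}}{\Gamma(s)}\int_0^\infty t^{s-1}\Theta_R(t)\,dt .
\end{equation}
By \eqref{e:h},
\[
\Theta_R(t)=T_R(g_t)+\sum_{k\le h_M}\big(1-e^{-tR^2\la_k(A_0)^2}\big).
\]
Propositions \ref{p:small} and \ref{p:conv} therefore give
$|\Theta_R(t)|\le Ct$ for $t\le1$. For $t\ge1$, \eqref{e:lower} gives
$|\Theta_R(t)|\le Ce^{-ct}$. So the integral in \eqref{e:mellin} is
holomorphic for $\Re s>-1$. Since $1/\Gamma(s)=s+O(s^2)$,
\[
(\xi_R-\xi_R^c)'(0)=\int_0^\infty\Theta_R(t)\,\frac{dt}t .
\]

The operators $A_j$ and $A_j^c$ have the same length $\ell$ and the same
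model $D$, and the numbers $\nu_k$ with $k>m$ are the nonzero eigenvalues
of $D$ in both cases. Fix $t>0$. By Proposition \ref{p:conv}, the series
$\theta_{A_j}(t)$ and $\theta_{A_j^c}(t)$ have the same termwise limit, and
by \eqref{e:lower} we may pass to the limit under the sum. Hence
$\Theta_R(t)\to0$. The two bounds on $\Theta_R$ are independent of $R$, so
dominated convergence finishes the proof.
\end{proof}

\section{The Determinant on the Cylinder}\label{s:cyl}

It remains to compute $(\xi_R^c)'(0)$. Each operator $A^c=A_j^c$ splits
into a part with values in $\ker B$, unitarily equivalent to $\ell^{-1}D$,
and a part $A^\perp$ with values in $(\ker B)^\perp$.

\begin{lem}\label{l:zero}
Let $U=\alpha\beta|_{(\ker B)_-}$. Then
\[
\zd(\ell^{-1}D)^2=2^{h_Y}\,\ell^{\,2\dim\ker D}\,
{\det}^*\Big(\frac{2\,\Id-U-U^{-1}}4\Big).
\]
For $j=0,1,2$, the matrix $U$ is unitarily equivalent to $C_{12}$,
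$S_{\s_1}$, $S_{\s_2}$ respectively.
\end{lem}

\begin{proof}
An admissible involution interchanges $(\ker B)_+$ and $(\ker B)_-$, so
both have dimension $h_Y/2$. The solutions of $Gf'=\nu f$ with
$\alpha f(0)=f(0)$ are
\[
f(x)=e^{i\nu x}\phi+e^{-i\nu x}\alpha\phi,\qquad\phi\in(\ker B)_- .
\]
The condition $\beta f(1)=f(1)$ reads $e^{2i\nu}U\phi=\phi$. So each
eigenvalue $e^{2\pi iq}$ of $U$, with $0\le q<1$, contributes the
eigenvalues $\pi(k-q)$, $k\in\mathbb Z$, to $D$. In particular $q=0$ occurs
$\dim\ker D$ times.

The Hurwitz $\z$-function satisfies $\z_H(0,q)=\frac12-q$ and
$\z_H'(0,q)=\log\Gamma(q)-\frac12\log2\pi$. For $q\neq0$, the contribution
to the $\z$-function of $(\ell^{-1}D)^2$ is
\[
(\ell/\pi)^{2s}\big(\z_H(2s,q)+\z_H(2s,1-q)\big),
\]
which gives the factor $4\sin^2\pi q$ in the determinant. For $q=0$ it is
$2(\ell/\pi)^{2s}\z_H(2s,1)$, which gives the factor $4\ell^2$. The
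eigenvalues of $(2\,\Id-U-U^{-1})/4$ are the numbers $\sin^2\pi q$, so the
formula follows.

For $j=0$ we have $U=C_{12}$. Next, let $I_1=1-iG$ on $\ker(\s_1+1)$ and
$I_2=1+iG$ on $\ker(\s_2+1)$. Since $G$ interchanges the eigenspaces of
$\s_i$, we have $\pi_iI_i=\Id$, and $I_1/\sqrt2$, $I_2/\sqrt2$ are unitary
maps onto $(\ker B)_+$, $(\ker B)_-$. As $-\pi_i=\pi_i\s_i$, we get
$S_{\s_i}=I_i^{-1}\s_iC_iI_i$. This settles $j=2$. For $j=1$, note that
$C_1$ conjugates $\s_1C_1|_{(\ker B)_+}$ to $C_1\s_1|_{(\ker B)_-}=U$.
\end{proof}

\begin{lem}\label{l:nonzero}
The function $\sum_j\e_j\z_{(A_j^\perp)^2}(s)$ continues to a neighborhood
of $0$, and its derivative at $0$ tends to $\z_{B^2}(0)\log2$ as
$R\to\infty$.
\end{lem}

\begin{proof}
If $B\phi=\mu\phi$ with $\mu>0$, then $BG\phi=-\mu G\phi$ and
\[
A^c(f_1\phi+f_2G\phi)=(f_1'+\mu f_1)G\phi-(f_2'-\mu f_2)\phi .
\]
Conditions \eqref{e:bc} say that $f_1(0)=f_2(\ell)=0$. For the square of
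$A^c$ we must add $(f_1'+\mu f_1)(\ell)=(f_2'-\mu f_2)(0)=0$. The problems
for $f_1$ and $f_2$ are mirror images of each other. Thus $(A^\perp)^2$ is
the direct sum, over the nonzero eigenvalues $\mu$ of $B$, of the operators
\[
-\dd_v^2+\mu^2,\qquad f(0)=0,\quad f'(\ell)+|\mu|f(\ell)=0 .
\]
With these conditions $-\dd_v^2$ is strictly positive, so the
eigenfunctions are $\sin(|\mu|y_kv)$, with eigenvalues $\mu^2(1+y_k^2)$,
where
\[
\varphi(y_k)=\pi k\quad(k\ge1),\qquad
\varphi(y)=\Lambda y+\arctan y,\qquad \Lambda=|\mu|\ell .
\]
Since $R$ is large, $\Lambda\ge1$ for all $\mu$.

Let $F(x)=(1+y^2)^{-s}$, where $y=\varphi^{-1}(\pi x)$. This is an even
function with $F(0)=1$. For $\Re s>\frac12$, the Euler--Maclaurin formula
of order $p=n+3$ gives
\[
1+2\sum_{k\ge1}(1+y_k^2)^{-s}
=\int_{\mathbb R}F\,dx+\int_{\mathbb R}\mathcal B_p(x)F^{(p)}(x)\,dx ,
\]
where $\mathcal B_p$ is a fixed bounded periodic function. In the first
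integral substitute $\pi\,dx=(\Lambda+(1+y^2)^{-1})\,dy$. We obtain
\begin{equation}\label{e:EM}
\sum_{k\ge1}(1+y_k^2)^{-s}=\Lambda\,a(s)+b(s)+\rho(s,\Lambda),
\end{equation}
where $\rho=\frac12\int\mathcal B_pF^{(p)}dx$ and
\[
a(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)},\qquad
b(s)=\frac{\Gamma(s+\frac12)}{2\sqrt\pi\,\Gamma(s+1)}-\frac12 .
\]
To estimate $\rho$, note that $d/dx=(\pi/\varphi')\,d/dy$ and that the
$r$-th derivative of $1/\varphi'$ is $O(\Lambda^{-1}(1+|y|)^{-r})$. Hence,
locally uniformly in $s$,
\[
|F^{(p)}(x)|\le C\Lambda^{-p}(1+|y|)^{-2\Re s-p}.
\]
Since $dx\le\Lambda\,dy$, the remainder $\rho(s,\Lambda)$ is holomorphic
for $\Re s>-1$ and is $O(\Lambda^{-n-2})$ there, locally uniformly in $s$.

Multiply \eqref{e:EM} by $|\mu|^{-2s}$ and sum over $\mu$. For large
$\Re s$,
\[
\z_{(A^\perp)^2}(s)=\ell\,a(s)\,\z_{B^2}(s-\tfrac12)+b(s)\,\z_{B^2}(s)
+\sum_{\mu\ne0}|\mu|^{-2s}\rho(s,|\mu|\ell).
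\]
By Weyl's law for $B$, the last sum is holomorphic for $\Re s>-1$ and tends
to $0$ locally uniformly as $\ell\to\infty$. By Cauchy's estimate, so does
its derivative. In the alternating sum over $j$, the terms containing $a$
cancel because $2R-R-R=0$, and the terms containing $b$ add up to
$-b(s)\z_{B^2}(s)$. Finally, $\z_{B^2}$ is regular at $0$, $b(0)=0$, and
\[
b'(0)=\frac12\Big(\frac{\Gamma'(\frac12)}{\Gamma(\frac12)}-\Gamma'(1)\Big)
=-\log2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The left side of \eqref{e:main} is $\lim R^{-2h}e^{-\xi_R'(0)}$. By
Proposition \ref{p:large}, we may replace $\xi_R$ by $\xi_R^c$. By Lemma
\ref{l:nonzero}, the nonzero modes of $B$ contribute to
$e^{-(\xi_R^c)'(0)}$ a factor tending to $2^{-\z_{B^2}(0)}$. By Lemma
\ref{l:zero}, the zero modes contribute the three factors ${\det}^*$ of
\eqref{e:main}, multiplied by
\[
\frac{2^{h_Y}(2R)^{2h_{12}}}
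{2^{h_Y}R^{2m(A_1^c)}\cdot2^{h_Y}R^{2m(A_2^c)}}
=2^{-h_Y+2h_{12}}R^{2h}.
\]
Here we used $m(A_0^c)=h_{12}$ and \eqref{e:h}. This proves \eqref{e:main}.
\end{proof}

\end{document}
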